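\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Sq}[1]{\mathsf{Sq}^{#1}}
\newcommand{\SQ}[1]{\mathsf{Q}_{#1}}
\newcommand{\SA}{\mathsf{A}}
\newcommand{\SE}{\mathsf{E}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Cyclic modules and the motivic cohomology of $kgl$ and $ko$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
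We give a short proof of the theorem of Isaksen and Shkembi that the
$2$-complete motivic spectra $kgl$ and $ko$ over $\C$ have cohomology
$\SA//\SE(1)$ and $\SA//\SA(1)$. The maps $2$, $\beta$, and $\eta$ vanish in
cohomology for elementary reasons. This makes the cohomology of $ko$ a
cyclic module with three relations, and each relation is determined by its
bidegree. No $k$-invariant has to be computed, and neither does the
homotopy ring of $KO$. We deduce the Adams spectral sequence for
$ko$-homology.
\end{abstract}

\keywords{Motivic Steenrod algebra, connective $K$-theory, Wood cofiber
sequence}
\subjclass[2020]{14F42, 55N15, 55T15}

\maketitle

\section{Introduction}

Classical theorems of Adams \cite{Adams} and Stong \cite{Stong} identify the
mod $2$ cohomology of $ku$ and $ko$ with the quotients $A//E(1)$ and
$A//A(1)$ of the Steenrod algebra. Isaksen and Shkembi \cite{IS} found the
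$2$-complete motivic analogue over $\C$. They define $KO$ as the homotopy
fixed points of duality on the algebraic $K$-theory spectrum $KGL$, and they
form connective covers $kgl$ and $ko$. Their main theorem says that
\[
H^{*,*} kgl \cong \SA//\SE(1)
\qquad\text{and}\qquad
H^{*,*} ko \cong \SA//\SA(1),
\]
so that $ko$-homology is computed by an Adams spectral sequence starting from
$\Ext$ over $\SA(1)$. We give a simpler proof, for the same spectra, in
Theorems \ref{thm:main} and \ref{thm:ASS}.

As in \cite{IS}, we pass from $ko$ to $H\F_2$ by taking three cofibers:
\[
ko/\eta \simeq kgl, \qquad kgl/\beta = H\Z_2, \qquad H\Z_2/2 \simeq H\F_2.
\]
At each stage, the argument of \cite{IS} identifies a boundary operation as
$\Sq{2}$, $\SQ{1}$, or $\Sq{1}$, and uses the combinatorial fact that right
multiplication by this operation is exact on a quotient of $\SA$. For $\beta$
and $\eta$, an induction on degree then shows that the long exact sequence in
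cohomology breaks up. The operation $\SQ{1}$ is imported from the classical
calculation. Ananyevskiy, R\"ondigs, and {\O}stv{\ae}r \cite{ARO} use the same
method for very effective Hermitian $K$-theory over more general fields. The
topological model of \cite{GIKR} offers another approach to such calculations,
again starting from the classical answer.

We show at the outset that the long exact sequences break up. Multiplication
by $\beta$ factors through a map $S^{2,1} \to C\eta$ of degree $2$ on the top
cell, and this map, like $2$ and $\eta$, has zero mod $2$ Hurewicz image. So
each stage gives a short exact sequence
\[
0 \to \Sigma^{a,b} M \to N \to M \to 0
\]
in which $N$ is a known cyclic module. Then $M$ is cyclic. The kernel is a
shift of $M$, so it is cyclic too, and $M$ is the quotient of $N$ by one
non-zero element of bidegree $(a,b)$. In all three cases there is only one
such element. The boundary operations and the combinatorial exactness
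statements come out as consequences.

The equivalence $ko/\eta \simeq kgl$ also has a shorter proof. In \cite{IS} it
rests on the whole homotopy fixed point spectral sequence for $KO$, with a
differential and a Toda bracket obtained from topology. In \cite{ARO} it rests
on the geometric Wood sequence for Hermitian $K$-theory and on results about
its very effective slices. We derive it from the formula for the dual of a
line bundle on $\p^2$ and the relation $\tau^4\eta^4 = 0$ in the sphere.

The results that we quote for Theorem \ref{thm:main} are the description of
$\SA$ at the start of Section \ref{sec:alg} and Propositions
\ref{prop:sphere}, \ref{prop:H}, and \ref{prop:KGL}. They concern only the
sphere, $H\F_2$, and periodic $KGL$. We use no result of \cite{IS}, and no
fact about classical $ko$ or $ku$. The explicit homotopy rings and $\Ext$
charts of \cite{IS} are not needed, and we do not recompute them.

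\subsection{Organization}
Section \ref{sec:alg} contains the algebra, and Section \ref{sec:back} sets up
connective covers. Section \ref{sec:K} produces the three cofiber sequences.
Section \ref{sec:cohlgy} computes cohomology, and Section \ref{sec:ASS} derives
the Adams spectral sequence.

\subsection{Acknowledgments}
The three cofiber sequences come from \cite{IS}, where the plan of the
calculation is credited to {\O}stv{\ae}r. Proposition \ref{prop:Wood} is a
motivic version of Mathew's proof of Wood's theorem by coinduction
\cite{Mathew}, which is also described in \cite[Section 9]{MNN}. Lemma
\ref{lem:stem0} is modeled on the familiar observation that $\eta^4 = 0$ forces
the classical differential $d_3$ for $KU^{h\Z/2}$. Using vanishing Hurewicz
images to break up long exact sequences is standard for quotients of cobordism
spectra; see \cite{Hoyois}, for example. We have not seen elsewhere the
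argument that finds the relations from their bidegrees alone.

\section{Algebraic definitions}
\label{sec:alg}

We write $H$ for the motivic Eilenberg--Mac Lane spectrum $H\F_2$ over $\C$.
In a bidegree $(p,q)$, we call $p$ the topological degree and $q$ the weight.
The cohomology of a point is $\M_2 = \F_2[\tau]$, with $\tau$ in bidegree
$(0,1)$. By Voevodsky's theorems \cite{V-power} \cite{V-EM}, the Steenrod
algebra $\SA = H^{*,*}H$ contains $\M_2$ in its center and is free over $\M_2$
on the admissible monomials in the operations $\Sq{n}$, where $\Sq{n}$ has
bidegree $(n, \lfloor n/2 \rfloor)$. Also, $H_{*,*}H$ is free on the dual
basis.

\begin{definition}
Put $\SQ{0} = \Sq{1}$ and $\SQ{1} = \Sq{1}\Sq{2} + \Sq{2}\Sq{1}$. The
$\M_2$-subalgebras of $\SA$ generated by $\{\SQ{0}\}$, $\{\SQ{0},\SQ{1}\}$,
and $\{\Sq{1},\Sq{2}\}$ are called $\SE(0)$, $\SE(1)$, and $\SA(1)$. If $B$ is
one of them, then $\SA//B = \SA \otimes_B \M_2$ is the quotient of $\SA$ by the
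left ideal on the same generators.
\end{definition}

\begin{lemma}
\label{lem:degrees}
The $\F_2$-vector spaces $\SA^{1,0}$, $(\SA//\SE(0))^{3,1}$, and
$(\SA//\SE(1))^{2,1}$ are spanned by $\SQ{0}$, $\SQ{1}$, and $\Sq{2}$
respectively.
\end{lemma}

\begin{proof}
The admissible monomials of topological degree $1$, $2$, or $3$ are $\Sq{1}$
in bidegree $(1,0)$, $\Sq{2}$ in bidegree $(2,1)$, and
$\Sq{3} = \Sq{1}\Sq{2}$ and $\Sq{2}\Sq{1}$ in bidegree $(3,1)$. The last one
vanishes in $\SA//\SE(0)$.
\end{proof}

\begin{lemma}
\label{lem:cyclic}
Let $J$ be a proper homogeneous left ideal of $\SA$, and let
\[
0 \to \Sigma^{a,b} M \xrightarrow{\ \delta\ } \SA/J \to M \to 0
\]
be an exact sequence of $\SA$-modules. Then $M \cong \SA/(J + \SA\theta)$ for
some $\theta$ of bidegree $(a,b)$ that is non-zero in $\SA/J$, and $\delta$ is
right multiplication by $\theta$.
\end{lemma}

\begin{proof}
The image $m$ of $1$ generates $M$, and it is non-zero because $\SA/J$ is
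non-zero. Let $\theta$ represent $\delta(m)$. This element generates the image
of $\delta$, and it is non-zero because $\delta$ is injective.
\end{proof}

\section{Background on motivic spectra}
\label{sec:back}

We work in the stable $\infty$-category of $2$-complete motivic spectra over
$\C$. Spheres, colimits, and smash products are understood to be completed,
which does not affect $\F_2$-homology or cohomology. A spectrum is cellular if
it is built from the spheres $S^{p,q}$ by colimits. A map of cellular spectra
is an equivalence as soon as it is an isomorphism on $\pi_{*,*}$. We write
$X/f$ for the cofiber of a map $f: \Sigma^{a,b}X \to X$, and we put
\[
\Pi = \{ (p,q) \mid p \geq 0 \text{ and } p \geq q \}.
\]

\begin{proposition}[{\cite[Section 4]{GI}, \cite{Morel}}]
\label{prop:sphere}
The homotopy groups $\pi_{p,q}$ of the sphere have the following properties.
\begin{enumerate}
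\item $\pi_{p,q} = 0$ unless $(p,q)$ belongs to $\Pi$.
\item $\pi_{0,*} = \Z_2[\tau]$, with $\tau$ in $\pi_{0,-1}$.
\item $\pi_{4,0} = 0$.
\item The Hopf map $\eta$ in $\pi_{1,1}$ satisfies $2\eta = 0$.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite{HKO}, \cite[Proposition 8.1]{Hoyois}}]
\label{prop:H}
The spectrum $H$ is cellular, and its unit induces an isomorphism
$\pi_{0,*}/2 \cong \pi_{*,*}H$.
\end{proposition}

\begin{lemma}
\label{lem:Hurewicz}
Suppose that $g: S^{a,b} \to Y$ has zero Hurewicz image in $H_{a,b}Y$. For
every $X$, the map $1 \wedge g: X \wedge S^{a,b} \to X \wedge Y$ is zero in
homology and in cohomology.
\end{lemma}

\begin{proof}
The composite $X \wedge S^{a,b} \to X \wedge Y \to X \wedge Y \wedge H$ is
null. Every cohomology class of $X \wedge Y$ extends over
$X \wedge Y \wedge H$, which proves the claim in cohomology. The $H$-linear
extension of the same composite is $1 \wedge g \wedge H$, which proves it in
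homology.
\end{proof}

\subsection{Motivic connective covers}

Let $\Gamma$ be either $\Pi$ or the half-plane $\{(p,q) \mid p \geq 1\}$. In
both cases $\Gamma + \Pi \subseteq \Gamma$. Let $\langle\Gamma\rangle$ be the
subcategory generated under colimits and extensions by the spheres $S^{p,q}$
with $(p,q)$ in $\Gamma$. Its inclusion has a right adjoint $C_\Gamma$
\cite[Proposition 1.4.4.11]{Lurie}. By adjunction, $C_\Gamma X \to X$ is an
isomorphism on $\pi_{p,q}$ for $(p,q)$ in $\Gamma$.

\begin{lemma}
\label{lem:cover}
A spectrum $X$ belongs to $\langle\Gamma\rangle$ if and only if it is cellular
and $\pi_{p,q}X = 0$ for all $(p,q)$ outside $\Gamma$.
\end{lemma}

\begin{proof}
Consider the condition that $\pi_{*,*}(X/2)$ vanishes outside $\Gamma$. The
generating spheres satisfy it by Proposition \ref{prop:sphere}(1). It is
preserved by cofibers and extensions. It is also preserved by wedges, since
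completion has no effect modulo $2$. So it holds throughout
$\langle\Gamma\rangle$. It implies that $\pi_{p,q}X$ is $2$-divisible outside
$\Gamma$, and a $2$-divisible homotopy group of a $2$-complete spectrum is
zero.

Conversely, if $X$ is cellular and its homotopy vanishes outside $\Gamma$, then
$C_\Gamma X \to X$ is an isomorphism on $\pi_{*,*}$, hence an equivalence.
\end{proof}

\begin{definition}
A spectrum is connective if it belongs to $\langle\Pi\rangle$. The connective
cover of $X$ is $C_\Pi X$.
\end{definition}

A map from a connective spectrum to $X$ lifts uniquely to $C_\Pi X$. By Lemma
\ref{lem:cover}, the cover is characterized as the cellular spectrum over $X$
whose homotopy agrees with that of $X$ in $\Pi$ and vanishes elsewhere. Thus
it is the cover used in \cite{IS}.

\section{Motivic $K$-theory spectra}
\label{sec:K}

\subsection{$KGL$}

Duality of vector bundles, or inverse-transpose of matrices, gives an action of
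$\Z/2$ on the ring spectrum $KGL$. We write $\sigma$ for the involution and
$\mu$ for the multiplication.

\begin{definition}
Put $KO = KGL^{h\Z/2}$, and let $c: KO \to KGL$ be the canonical map. The
connective covers of $KGL$ and $KO$ are called $kgl$ and $ko$.
\end{definition}

\begin{proposition}[{\cite{Suslin}, \cite[Section 3]{RO}, \cite[Section 2]{Heard}}]
\label{prop:KGL}
\mbox{}
\begin{enumerate}
\item $\pi_{*,*}KGL = \Z_2[\tau,\beta^{\pm 1}]$ as an algebra over
$\pi_{0,*}$, where $\beta$ in $\pi_{2,1}KGL$ is the class
$[\mathcal{O}(1)] - 1$ on $\p^1$.
\item The involution $\sigma$ is a ring map that takes the class of a vector
bundle to the class of its dual. The unit of $KGL$ lifts to $KO$.
\end{enumerate}
\end{proposition}

The cofiber $C\eta$ of $\eta$ is $\Sigma^{-2,-1}\p^2$. Its cells give a
cofiber sequence
\[
S^{0,0} \xrightarrow{\ i\ } C\eta \xrightarrow{\ j\ } S^{2,1}.
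\]
The next lemma is our only geometric calculation.

\begin{lemma}
\label{lem:u}
We have $\sigma\beta = -\beta$. There is a map $u: C\eta \to KGL$ such that
$ui = 1$ and $\sigma u = u \pm \beta j$.
\end{lemma}

\begin{proof}
Let $x = [\mathcal{O}(1)] - 1$ in $K_0(\p^2) = \Z[x]/x^3$. Then
\[
\sigma x = (1+x)^{-1} - 1 = -x + x^2.
\]
Restriction to $\p^1$ sends $x$ to $\beta$ and $x^2$ to zero, so
$\sigma\beta = -\beta$. The kernel of this restriction is generated by $x^2$,
and also by the pullback of $\beta^2$ from $\p^2/\p^1 = S^{4,2}$, so these two
classes agree up to sign. Now $u = \beta^{-1}x$ satisfies $ui = 1$ and
$\sigma u = u - \beta^{-1}x^2 = u \pm \beta j$.
\end{proof}

Define $r = \mu(1 \wedge u): KGL \wedge C\eta \to KGL$.

\subsection{$KO$}

\begin{proposition}
\label{prop:Wood}
The map $r(c \wedge 1): KO \wedge C\eta \to KGL$ is an equivalence. Hence there
is a cofiber sequence
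\[
\Sigma^{1,1}KO \xrightarrow{\ \eta\ } KO \xrightarrow{\ c\ } KGL.
\]
\end{proposition}

\begin{proof}
Put $s = \mu(1 \wedge \beta j)$. Since $r$ is a retraction of $1 \wedge i$ and
$\beta$ is invertible, the map
\[
(r,s): KGL \wedge C\eta \to KGL \times KGL
\]
is an equivalence. Lemma \ref{lem:u} gives
$\sigma r(\sigma \wedge 1) = \mu(1 \wedge \sigma u) = r \pm s$. Therefore
$(r, r(\sigma \wedge 1))$ is an equivalence as well. This is the underlying map
of the equivariant map
\[
KGL \wedge C\eta \to F(\Z/2_+, KGL)
\]
adjoint to $r$, where the action on $C\eta$ is trivial and the target is
coinduced. Take homotopy fixed points. The source becomes $KO \wedge C\eta$
because $C\eta$ is a finite complex, the target becomes $KGL$, and the map
becomes $r(c \wedge 1)$. Its restriction along $1 \wedge i$ is $c$.
\end{proof}

To pass to connective covers, we need just one fact about the homotopy of $KO$.

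\begin{lemma}
\label{lem:stem0}
The map $c: \pi_{0,q}KO \to \pi_{0,q}KGL$ is injective for $q \leq 0$.
\end{lemma}

\begin{proof}
The image of $c$ is fixed by $\sigma$. So $c$ is zero on $\pi_{p,*}$ for
$p = -1$, $-2$, and $-3$: the odd groups of $KGL$ vanish, and $\sigma$ acts by
$-1$ on the torsion-free group $\Z_2[\tau]\beta^{-1}$. Suppose that $y$ in
$\pi_{0,q}KO$ satisfies $cy = 0$. Four applications of Proposition
\ref{prop:Wood} show that $y$ is divisible by $\eta^4$. Since $\tau^4\eta^4$
lies in $\pi_{4,0} = 0$, we get $\tau^4 y = 0$.

It remains to see that $\tau$ acts injectively on $\pi_{0,q}KO$ for all
$q \leq 0$. The kernel is a quotient of $\pi_{1,q-1}(KO/\tau)$. Because
$\pi_{*,*}(KGL/\tau) = \Z_2[\beta^{\pm 1}]$, the ordinary spectrum of maps from
$S^{0,q-1}$ to $KGL/\tau$ has homotopy only in degree $2q-2 < 0$. Its homotopy
fixed point spectrum therefore has homotopy only in negative degrees, and this
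is the spectrum of maps from $S^{0,q-1}$ to $KO/\tau$.
\end{proof}

\subsection{$ko$}

\begin{proposition}
\label{prop:ko}
There is an equivalence $ko/\eta \simeq kgl$.
\end{proposition}

\begin{proof}
Since $ko/\eta$ is connective, it suffices to show that
$w: ko/\eta \to KO/\eta \simeq KGL$ is an isomorphism on $\pi_{p,q}$ for
$(p,q)$ in $\Pi$. Compare the exact sequences
\[
\xymatrix@C=1.2em{
\pi_{p-1,q-1}ko \ar[r]^-\eta \ar[d] & \pi_{p,q}ko \ar[r] \ar[d]^\cong &
\pi_{p,q}(ko/\eta) \ar[r] \ar[d]^w & \pi_{p-2,q-1}ko \ar[r]^-\eta \ar[d] &
\pi_{p-1,q}ko \ar[d] \\
\pi_{p-1,q-1}KO \ar[r]_-\eta & \pi_{p,q}KO \ar[r]_-c &
\pi_{p,q}KGL \ar[r] & \pi_{p-2,q-1}KO \ar[r]_-\eta & \pi_{p-1,q}KO. }
\]
The four vertical maps other than $w$ are injective, and they are bijective
when their bidegree is in $\Pi$.

An element of the kernel of $w$ thus comes from some $y$ in $\pi_{p,q}ko$ with
$cy = 0$. If $p = 0$, then $y = 0$ by Lemma \ref{lem:stem0}. If $p > 0$, then
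$(p-1,q-1)$ is in $\Pi$, so $y$ is a multiple of $\eta$ in $\pi_{*,*}ko$. In
either case $y$ maps to zero in $\pi_{p,q}(ko/\eta)$. So $w$ is injective.

The target of $w$ vanishes unless $p = 2n$ and $q \leq n$. If $n = 0$, then $c$
is surjective because the unit lifts to $KO$, so $w$ is surjective. If $n > 0$,
then $(p-2,q-1)$ is in $\Pi$, and $w$ is surjective by the four lemma.
\end{proof}

\subsection{$kgl$}

The homotopy of $kgl$ is $\Z_2[\tau,\beta]$. Since $\Sigma^{2,1}kgl$ is
connective, multiplication by $\beta$ on $KGL$ lifts uniquely to a map
$\beta: \Sigma^{2,1}kgl \to kgl$. As in \cite{IS}, we write $H\Z_2$ for
$kgl/\beta$.

\begin{proposition}
\label{prop:HZ}
There is an equivalence $H\Z_2/2 \simeq H$.
\end{proposition}

\begin{proof}
The homotopy of $H\Z_2/2$ is $\F_2[\tau]$, concentrated in topological degree
$0$. The unit of $KGL$ lifts to $kgl$ and gives a map
$S^{0,0}/2 \to H\Z_2/2$, which is an isomorphism on $\pi_{0,*}$ by Proposition
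\ref{prop:sphere}. Its fiber $F$ is cellular, with $\pi_{p,*}F = 0$ for
$p \leq 0$. By Lemma \ref{lem:cover}, $F$ is built from spheres $S^{p,q}$ with
$p \geq 1$, so the space of maps from $F$ to $H$ is contractible. Therefore the
map $S^{0,0}/2 \to H$ given by the unit extends over $H\Z_2/2$. By Proposition
\ref{prop:H}, the extension is a $\pi_{*,*}$-isomorphism of cellular spectra.
\end{proof}

\begin{lemma}
\label{lem:zero}
The self-maps $2$ of $H\Z_2$, $\beta$ of $kgl$, and $\eta$ of $ko$ are zero in
homology and in cohomology.
\end{lemma}

\begin{proof}
For $2$ and $\eta$ this is Lemma \ref{lem:Hurewicz}, since
$\pi_{0,0}H = \F_2$ and $\pi_{1,1}H = 0$.

Since $2\eta = 0$, there is a map $g: S^{2,1} \to C\eta$ with $jg = 2$. Its
Hurewicz image is zero, because $j$ is injective on $H_{2,1}$. The involution
acts by $-1$ on $\pi_{2,1}KGL = \Z_2\beta$, so Lemma \ref{lem:u} gives
\[
-ug = \sigma ug = ug \pm 2\beta.
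\]
Hence $ug = \mp\beta$. Now $kgl \wedge C\eta$ is connective, so $r$ lifts to
$r': kgl \wedge C\eta \to kgl$. By uniqueness of lifts, the self-map $\beta$
equals $\mp r'(1 \wedge g)$, and Lemma \ref{lem:Hurewicz} applies again.
\end{proof}

\section{The cohomology of $kgl$ and $ko$}
\label{sec:cohlgy}

\begin{theorem}
\label{thm:main}
There are isomorphisms of $\SA$-modules
\[
H^{*,*}H\Z_2 \cong \SA//\SE(0), \qquad
H^{*,*}kgl \cong \SA//\SE(1), \qquad
H^{*,*}ko \cong \SA//\SA(1).
\]
\end{theorem}

\begin{proof}
Propositions \ref{prop:ko} and \ref{prop:HZ} and Lemma \ref{lem:zero} give
short exact sequences
\begin{equation}
\label{eq:ses}
\begin{gathered}
0 \to \Sigma^{1,0}H^{*,*}H\Z_2 \to \SA \to H^{*,*}H\Z_2 \to 0, \\
0 \to \Sigma^{3,1}H^{*,*}kgl \to H^{*,*}H\Z_2 \to H^{*,*}kgl \to 0, \\
0 \to \Sigma^{2,1}H^{*,*}ko \to H^{*,*}kgl \to H^{*,*}ko \to 0.
\end{gathered}
\end{equation}
Apply Lemmas \ref{lem:cyclic} and \ref{lem:degrees} to each in turn. The first
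sequence shows that $H^{*,*}H\Z_2$ is the quotient of $\SA$ by a non-zero
element of bidegree $(1,0)$, which must be $\SQ{0}$. The second then shows that
$H^{*,*}kgl$ is the quotient of $\SA//\SE(0)$ by a non-zero element of bidegree
$(3,1)$, which must be $\SQ{1}$. The third shows that $H^{*,*}ko$ is the
quotient of $\SA//\SE(1)$ by a non-zero element of bidegree $(2,1)$, which must
be $\Sq{2}$.
\end{proof}

The proof identifies the injections in \eqref{eq:ses} as right multiplication
by $\SQ{0}$, $\SQ{1}$, and $\Sq{2}$. We have thus recovered the boundary
operations and the algebraic exact sequences that are inputs in \cite{IS}. We
also recover the following fact, which for $\SA(1)$ is proved with the Milnor
basis in \cite[Proposition 4.2]{GuI}.

\begin{corollary}
\label{cor:free}
The algebra $\SA$ is free as a right module over $\SE(0)$, over $\SE(1)$, and
over $\SA(1)$.
\end{corollary}

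\begin{proof}
The injections in \eqref{eq:ses} embed a shift of $\SA//\SA(1)$ in $\SA$, so
$\SA//\SA(1)$ is free over $\M_2$. Lift a homogeneous basis to elements $m_k$
of $\SA$. Reading \eqref{eq:ses} from bottom to top, we find that the products
$m_k (\Sq{2})^a \SQ{1}^b \SQ{0}^e$, with exponents $0$ or $1$, form an
$\M_2$-basis of $\SA$. By the Adem relations, $\SE(0)$, $\SE(1)$, and $\SA(1)$
are spanned over $\M_2$ by the elements $\SQ{0}^e$, $\SQ{1}^b\SQ{0}^e$, and
$(\Sq{2})^a\SQ{1}^b\SQ{0}^e$ respectively.
\end{proof}

\section{The Adams spectral sequence for $ko$-homology}
\label{sec:ASS}

What remains is the usual change of rings.

\begin{definition}
A cellular spectrum $X$ is $H$-free of finite type if $H_{*,*}X$ is free over
$\F_2[\tau]$ and, for each $n$, has only finitely many basis elements of
topological degree at most $n$.
\end{definition}

For such $X$, a choice of basis identifies the $H$-module $H \wedge X$ with a
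wedge of suspensions of $H$, since both are cellular. Consequently $H^{*,*}X$
is dual to $H_{*,*}X$, these spectra are closed under smash products, and they
satisfy the K\"unneth formula in cohomology. The spectrum $H$ is an example. So
are $H\Z_2$, $kgl$, and $ko$, because Lemma \ref{lem:zero} embeds their
homology in $H_{*,*}H$.

Following \cite{IS}, we write $E_{*,*}X$ for the homotopy of the $H$-nilpotent
completion of $E \wedge X$.

\begin{theorem}
\label{thm:ASS}
Let $X$ be $H$-free of finite type, and let $(E,B)$ be one of the pairs
$(H\Z_2,\SE(0))$, $(kgl,\SE(1))$, or $(ko,\SA(1))$. The motivic Adams spectral
sequence of $E \wedge X$ converges strongly and has the form
\[
E_2 = \Ext_B(H^{*,*}X, \M_2) \Rightarrow E_{*,*}X.
\]
\end{theorem}

\begin{proof}
Put $N = H^{*,*}X$, and let $I$ be the fiber of the unit of $H$. The spectral
sequence comes from the tower of spectra $I^{\wedge s} \wedge E \wedge X$, all
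of which are $H$-free of finite type (compare \cite[Section 7]{DI}). So the
layers $H \wedge I^{\wedge s} \wedge E \wedge X$ are wedges of suspensions of
$H$, with finitely many summands below any topological degree. Their cohomology
is a free $\SA$-resolution of $H^{*,*}(E \wedge X)$, and $\Hom_\SA(-,\M_2)$
recovers their homotopy. By Theorem \ref{thm:main},
\[
E_2 = \Ext_\SA(\SA//B \otimes_{\M_2} N, \M_2).
\]
The spectral sequence converges conditionally to the homotopy of the nilpotent
completion by construction. It is finite in each tridegree, so it converges
strongly \cite[Theorem 7.1]{Boardman}.

By the Cartan formula, the coproduct of $\SA$ carries $B$ into $B \otimes B$.
Hence $a \otimes n \mapsto a(1 \otimes n)$ defines an $\SA$-linear map
$\SA \otimes_B N \to \SA//B \otimes_{\M_2} N$. Filter $N$ by topological
degree, and note that $\SA \otimes_B -$ is exact by Corollary \ref{cor:free}.
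The induced filtrations are finite in each bidegree, and the map is the
identity on their quotients, so it is an isomorphism. Finally, Corollary
\ref{cor:free} gives
$\Ext_\SA(\SA \otimes_B N, \M_2) \cong \Ext_B(N,\M_2)$.
\end{proof}

\begin{remark}
In \cite{IS}, the spectral sequence for $ko$ is stated for $X = DQ_n/DQ_m$
with $0 \leq m \leq n \leq \infty$. Here $DQ_n$ is the complement of a smooth
quadric in $\p^n$, and $DQ_\infty$ is the colimit. These spectra are $H$-free
of finite type. Indeed, $\p^n$ and the quadric are paved by affine spaces, so
homotopy purity shows that $DQ_n$ is stably a finite cell complex for finite
$n$. Its cohomology is free on one class in each topological degree from $0$ to
$n$, and the restriction maps are surjective \cite{DI-Hopf}. Dualizing, and
passing to the colimit when $n = \infty$, shows that the reduced homology of
$DQ_n/DQ_m$ is free on one class in each topological degree $p$ with
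$m < p \leq n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Adams}
J.~F. Adams, \emph{Stable homotopy and generalised homology}, University of
Chicago Press, 1974.

\bibitem{ARO}
A.~Ananyevskiy, O.~R\"ondigs, and P.~A. {\O}stv{\ae}r, \emph{On very effective
hermitian $K$-theory}, Math. Z. \textbf{294} (2020); arXiv:1712.01349.

\bibitem{Boardman}
J.~M. Boardman, \emph{Conditionally convergent spectral sequences}, Contemp.
Math. \textbf{239} (1999).

\bibitem{DI-Hopf}
D.~Dugger and D.~C. Isaksen, \emph{The Hopf condition for bilinear forms over
arbitrary fields}, Ann. of Math. \textbf{165} (2007).

\bibitem{DI}
D.~Dugger and D.~C. Isaksen, \emph{The motivic Adams spectral sequence}, Geom.
Topol. \textbf{14} (2010).

\bibitem{GI}
B.~Gheorghe and D.~C. Isaksen, \emph{The structure of motivic homotopy groups},
Bol. Soc. Mat. Mex. \textbf{23} (2017); arXiv:1505.01476.

\bibitem{GIKR}
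B.~Gheorghe, D.~C. Isaksen, A.~Krause, and N.~Ricka, \emph{$\C$-motivic modular
forms}, J. Eur. Math. Soc. \textbf{24} (2022); arXiv:1810.11050.

\bibitem{GuI}
B.~J. Guillou and D.~C. Isaksen, \emph{The motivic Adams vanishing line of
slope $1/2$}, New York J. Math. \textbf{21} (2015); arXiv:1501.02872.

\bibitem{Heard}
D.~Heard, \emph{The homotopy limit problem and the cellular Picard group of
Hermitian $K$-theory}, arXiv:1705.02810.

\bibitem{Hoyois}
M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine
Angew. Math. \textbf{702} (2015).

\bibitem{HKO}
P.~Hu, I.~Kriz, and K.~Ormsby, \emph{Remarks on motivic homotopy theory over
algebraically closed fields}, J. K-Theory \textbf{7} (2011).

\bibitem{IS}
D.~C. Isaksen and A.~Shkembi, \emph{Motivic connective $K$-theories and the
cohomology of $\SA(1)$}, J. K-Theory \textbf{7} (2011); arXiv:1002.2368.

\bibitem{Lurie}
J.~Lurie, \emph{Higher algebra}, 2017.

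\bibitem{Mathew}
A.~Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. \textbf{18}
(2016).

\bibitem{MNN}
A.~Mathew, N.~Naumann, and J.~Noel, \emph{Nilpotence and descent in equivariant
stable homotopy theory}, Adv. Math. \textbf{305} (2017); arXiv:1507.06869.

\bibitem{Morel}
F.~Morel, \emph{On the motivic $\pi_0$ of the sphere spectrum}, in: Axiomatic,
enriched and motivic homotopy theory, Kluwer, 2004.

\bibitem{RO}
O.~R\"ondigs and P.~A. {\O}stv{\ae}r, \emph{Slices of hermitian $K$-theory and
Milnor's conjecture on quadratic forms}, Geom. Topol. \textbf{20} (2016);
arXiv:1311.5833.

\bibitem{Stong}
R.~E. Stong, \emph{Determination of $H^*(BO(k,\dots,\infty),Z_2)$ and
$H^*(BU(k,\dots,\infty),Z_2)$}, Trans. Amer. Math. Soc. \textbf{107} (1963).

\bibitem{Suslin}
A.~A. Suslin, \emph{On the $K$-theory of local fields}, J. Pure Appl. Algebra
\textbf{34} (1984).

\bibitem{V-power}
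V.~Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ.
Math. IH\'ES \textbf{98} (2003).

\bibitem{V-EM}
V.~Voevodsky, \emph{Motivic Eilenberg--MacLane spaces}, Publ. Math. IH\'ES
\textbf{112} (2010).

\end{thebibliography}

\end{document}
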